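\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\title{Corrections to scaling for critical two-point functions of
spread-out high-dimensional percolation and related models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sufficiently spread-out self-avoiding walk, percolation, lattice
trees and lattice animals on $\Zd$, above their upper critical dimensions.
Let $\epsilon$ equal $2(d-4)$ for the walk, $d-6$ for percolation, and $d-8$
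for trees and animals. Hara, van der Hofstad and Slade proved that the critical
two-point function is a multiple of $|x|^{2-d}$ up to a relative error
$O(|x|^{\alpha-(\epsilon\wedge2)})$, for every $\alpha>0$, and conjectured
that one can take $\alpha=0$. We prove this for all four models, with improved
dependence on the range. We also obtain an asymptotic expansion through
relative order $|x|^{-\epsilon}$. The first isotropic correction occurs at
exactly this order. It is positive for self-avoiding walk and negative for the
other models. The main step is an asymptotic formula for the kernel of the lace
expansion, in place of the usual upper bound.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Critical two-point functions}

Above the upper critical dimension $d_c$, the critical two-point function of a
lattice model should agree to leading order with a multiple of $|x|^{2-d}$. The
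interaction remains visible in the terms of lower order, which are called
corrections to scaling. This paper identifies such terms for the models with
\begin{equation}
(d_c,\epsilon)=
\begin{cases}
(4,\ 2(d-4)) & \text{(self-avoiding walk)}\\
(6,\ d-6) & \text{(percolation)}\\
(8,\ d-8) & \text{(lattice trees and lattice animals).}
\end{cases}
\end{equation}
We write $\epsilon_2=\epsilon\wedge2$.

For $d>d_c$ and models of large range $L$, Hara, van der Hofstad and Slade
\cite[Theorem~1.2]{HHS} proved that the critical two-point function,
normalised to equal $1$ at the origin, satisfies
\begin{equation}\label{e:HHS}
G(x)=\frac{a_dA}{\sigma^2|x|^{d-2}}
\Big[1+O\Big(\frac{L^{\epsilon_2+\alpha}}{|x|^{\epsilon_2-\alpha}}\Big)
+O\Big(\frac{L^2}{|x|^{2-\alpha}}\Big)\Big],
\qquad A=1+O(L^{-2+\alpha}),
\end{equation}
for every $\alpha>0$. Here $a_d=d\,\Gamma(\frac d2-1)/(2\pi^{d/2})$ and
$\sigma^2$ is the variance of a step. They conjectured that \eqref{e:HHS}
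holds with $\alpha=0$.

The leading term has since been obtained for nearest-neighbour models in high
dimensions \cite{Hara,FH}. Liu and Slade \cite{LSa,LSb} found much simpler
proofs, again with error exponents strictly smaller than $\epsilon_2$. Recent
work includes an approach to mean-field behaviour without the lace expansion
\cite{DMPS}, the crossover from subcritical to critical decay \cite{LSc}, and a
near-critical local limit theorem for percolation with a small polynomial
error \cite{BR}. To our knowledge, no earlier result reaches the exponent
$\epsilon_2$ or identifies a subleading term of $G(x)$ for any of these
models. For random walk, expansions of the Green function are classical
\cite{Uchi}.

\subsection{Main results}

We use the models of \cite{HHS}. Fix a bounded, piecewise continuous
probability density $h$ on $\Rd$ that has the symmetries of $\Zd$ and vanishes
outside $[-1,1]^d$. Put
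\[
D(x)=\frac{h(x/L)}{\sum_{y\in\Zd}h(y/L)},\qquad
\sigma^2=\sum_x|x|^2D(x).
\]
A bond is a pair $\{x,y\}$ of distinct sites with $D(y-x)>0$, and its weight is
$pD(y-x)$. The weight of a graph is the product of the weights of its bonds.
For the three \emph{combinatorial models}, the two-point function is the total
weight of the self-avoiding walks from $0$ to $x$, of the finite trees
containing $0$ and $x$, or of the finite connected graphs (animals) containing
$0$ and $x$. For percolation, bonds are occupied independently with
probabilities equal to their weights, and the two-point function is the
probability that an occupied path joins $0$ to $x$.

The critical point $p_c$ is the supremum of those $p$ for which the two-point
function is summable. We always take $p=p_c$, denote the two-point function by
$U(x)$, and set $G=U/U(0)$. For self-avoiding walk and percolation, $G=U$.

Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on
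$d$, $h$ and the model. Terms $o(\cdot)$ refer to a fixed $L$.

\begin{theorem}\label{t:sharp}
For each of the four models and each $d>d_c$ there is an $L_0$ such that, for
$L\ge L_0$ and all $x\ne0$,
\begin{equation}\label{e:sharp}
G(x)=\frac{a_dA}{\sigma^2|x|^{d-2}}
\Big[1+O\Big(\frac{1}{L^2|x|^{\epsilon_2}}\Big)
+O\Big(\frac{L^2}{|x|^{2}}\Big)\Big],
\end{equation}
with $A=1+O(L^{-d})$. In particular, \eqref{e:HHS} holds with $\alpha=0$.
\end{theorem}

The second theorem identifies the corrections. Let $\ell=2$ for percolation
and $\ell=3$ for the other models.

\begin{theorem}\label{t:exp}
For each of the four models, $d>d_c$ and $L\ge L_0$, as $|x|\to\infty$,
\begin{equation}\label{e:exp}
G(x)=\frac{a_dA}{\sigma^2|x|^{d-2}}
+\sum_{1\le j\le\epsilon/2}\frac{Y_j(x/|x|)}{|x|^{d-2+2j}}
+\frac{B+o(1)}{|x|^{d-2+\epsilon}} .
\end{equation}
Each $Y_j$ is a polynomial with mean zero on the unit sphere. The constant $B$
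satisfies $|B|\asymp L^{-4-2\ell}$. It is positive for self-avoiding walk, and
negative for percolation, lattice trees and lattice animals.
\end{theorem}

For example, for percolation with $d=7$,
\[
\mathbb P_{p_c}(0\leftrightarrow x)=\frac{a_7A}{\sigma^2|x|^5}
-\frac{|B|+o(1)}{|x|^6},\qquad |B|\asymp L^{-8}.
\]
Since $B\neq0$ and $Y_1$ has mean zero, the exponent $\epsilon_2$ in
Theorem~\ref{t:sharp} is optimal whenever $\epsilon\le2$. For $\epsilon>2$ it
is optimal when $h$ is constant on $[-1,1]^d$; see Remark~\ref{r:opt}.

When $\epsilon=2$, the bound on the Fourier transform in
\cite[Corollary~1.4]{HHS} contains a logarithm. This logarithm is really
present, although there is none in \eqref{e:exp}.

\begin{cor}\label{c:k}
Let $L\ge L_0$, and write $\hat G(k)=2dA\sigma^{-2}|k|^{-2}[1+\Delta(k)]$ for
the Fourier transform of $G\in\ell^2(\Zd)$. As $k\to0$, $\Delta(k)$ is
asymptotic to a nonzero multiple of $|k|$ if $\epsilon=1$, and to a nonzero
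multiple of $|k|^2\log|k|^{-1}$ if $\epsilon=2$.
\end{cor}

\subsection{Overview of the proof}

We use the notation
\[
\jb x=1+|x|,\qquad \omega_s(x)=\frac{1}{\jb x^{s}\log^2(2+|x|)},\qquad
J(x)=p_cD(x)\one_{x\ne0},\qquad \hat f(k)=\sum_xf(x)e^{ik\cdot x},
\]
and $\delta(x)=\one_{x=0}$. Except in Proposition~\ref{p:dec} and its proof,
$s=d+2+\epsilon$. Thus $s$ equals $3d-6$ for self-avoiding walk, $2d-4$ for
percolation, and $2d-6$ for trees and animals. From now on $d>d_c$ and $L$ is
large.

We take the following facts from \cite{HHS}; see Section~6.1, Proposition~2.2
and the proof of Theorem~1.2 there, with $\alpha=\frac12$. For $x\ne0$,
\begin{gather}
D\le CL^{-d},\qquad \sigma\asymp L,\qquad
1-\hat D(k)\ge c\,(L^2|k|^2\wedge1)\quad(k\in[-\pi,\pi]^d),\label{e:D}\\
p_c\le2,\qquad 1\le U(0)\le C,\qquad
U(x)\le\beta\jb x^{2-d}\quad\text{with }\beta=CL^{-3/2},\label{e:Ubd}\\
U(x)=g|x|^{2-d}+O(L|x|^{3/2-d})\quad\text{with }g\asymp L^{-2}.\label{e:Uasy}
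\end{gather}
In particular, critical percolation clusters are almost surely finite. We use
without comment the elementary bounds \cite[Proposition~1.7(i)]{HHS}: for
$a\ge b>0$, the convolution of $\jb\cdot^{-a}$ and $\jb\cdot^{-b}$ is
$O(\jb x^{-b})$ if $a>d$, and is $O(\jb x^{d-a-b})$ if $a<d<a+b$.

The theorems follow from three propositions. The first is the main one.

\begin{prop}\label{p:kernel}
There are a $\Zd$-symmetric function $\Pi$ and a number $b$ such that
\begin{equation}\label{e:lace}
G=(\delta+\Pi)*(\delta+U(0)J*G),\qquad U(0)\hat J(0)(1+\hat\Pi(0))=1,
\end{equation}
and, for some $\gamma_L$ tending to zero as $L\to\infty$,
\begin{equation}\label{e:Piasy}
|b|\le\gamma_L,\qquad
|\Pi(x)-b\jb x^{-s}|\le\gamma_L\,\omega_s(x)\qquad(x\in\Zd).
\end{equation}
\end{prop}

Equation \eqref{e:lace} is the lace expansion, and the bound
$\Pi(x)=O(\jb x^{-s})$ is in \cite{HHS}. The new statement is that $|x|^s\Pi(x)$
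has a limit, the same in every direction, with an error summable over dyadic
scales. We need this already for Theorem~\ref{t:sharp}. When $\epsilon=2$ the
fourth moments of $\Pi$ diverge logarithmically, and the logarithm is absent
from $G(x)$ because the divergent part is rotation invariant.

\begin{prop}\label{p:sign}
Suppose that
\begin{equation}\label{e:Usharp}
U(x)\le CL^{-d}\jb{x/L}^{2-d}\qquad(x\ne0).
\end{equation}
Then $\sum_x\jb{x/L}^2|\Pi(x)|=O(L^{-d})$ and $|b|\asymp L^{-2\ell}$. Moreover,
$b>0$ for self-avoiding walk and $b<0$ for the other models.
\end{prop}

The third proposition does not depend on the model.

\begin{prop}\label{p:dec}
Let $m\ge3$ be an integer and $s=d+m$. There is a $\gamma>0$, depending on
$d,h,m$, with the following property for large $L$. Let
$\lambda\in[\frac12,2]$ and $|b|\le\gamma$, and let $\Phi$ be $\Zd$-symmetric
with $|\Phi(x)-b\jb x^{-s}|\le\gamma\,\omega_s(x)$. Put
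\begin{equation}\label{e:F}
\hat F(k)=\lambda(1-\hat D(k))+\hat\Phi(0)-\hat\Phi(k),\qquad
\kappa=\frac1{2d}\Big(\lambda\sigma^2+\sum_x|x|^2\Phi(x)\Big).
\end{equation}
Then $1/\hat F$ is integrable on $[-\pi,\pi]^d$, and its inverse Fourier
transform $\mathcal G$ has the following properties.

\noindent
(i) There are polynomials $Y_j$ with mean zero on the unit sphere such that
\[
\mathcal G(x)=\frac{a_d}{2d\kappa|x|^{d-2}}
+\sum_{1\le j\le(m-2)/2}\frac{Y_j(x/|x|)}{|x|^{d-2+2j}}
+\frac{b+o(1)}{\kappa^2m(m-2)(s-2)(s-4)\,|x|^{s-4}}.
\]
(ii) $\sum_{\|x\|_\infty\le2L}|\mathcal G(x)|\le C$.

\noindent
(iii) If $m\in\{3,4\}$ then, for all $x\ne0$,
\[
\mathcal G(x)=\frac{a_d}{2d\kappa|x|^{d-2}}+O(|x|^{-d})+O(L^{-4}|x|^{4-s}).
\]
If also $b\ne0$, then as $k\to0$ the difference $\hat F(k)-\kappa|k|^2$ is
asymptotic to a nonzero multiple of $|k|^3$ when $m=3$, and of $|k|^4\log|k|$
when $m=4$.
\end{prop}

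To prove Proposition~\ref{p:kernel}, we show that $\Pi(x)$ is dominated by
configurations with exactly $\ell$ long connections. These interact near $0$,
near $x$, and, for trees and animals, near one further site. We remove the long
connections one at a time. Each is replaced by a two-point function and by a
local factor at each of its ends.

Decoupling of this kind has a history. It goes back to the constructions of the
infinite self-avoiding walk by Lawler \cite{Law} and of the incipient infinite
cluster by van der Hofstad and J\'arai \cite{HJ}. From the latter we take the
idea of cutting at the first pivotal bond out of a box. For percolation, two
arms are treated in \cite{CFHJ}. The closest earlier results are the two-blob
estimate and the multi-arm limits of Blanc-Renaudie and Hutchcroft \cite{BRH};
see also \cite{CCHS}. Lemmas~\ref{l:two} and~\ref{l:fact} are analogues of
these. We prove them in full, since we need all four models, a rate of
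convergence, and uniformity in $L$ and in the order of the expansion.

Section~\ref{s:main} derives the main results from the propositions.
Sections~\ref{s:lace}--\ref{s:kernel} prove Propositions~\ref{p:kernel}
and~\ref{p:sign}, and Section~\ref{s:dec} proves Proposition~\ref{p:dec}.

\section{Proof of the main results}\label{s:main}

Following Liu and Slade \cite{LSb}, we first invert $\delta+\Pi$. Consider the
functions $f$ for which there is a number $b_f$ with
\[
\|f\|_*=|b_f|+\sup_x\frac{|f(x)-b_f\jb x^{-s}|}{\omega_s(x)}<\infty .
\]
Split $\sum_yf(y)f'(x-y)$ into the ranges $|y|\le|x|^{1/2}$,
$|x-y|\le|x|^{1/2}$, and the rest. The rest is
$O(\|f\|_*\|f'\|_*\jb x^{-s-1/2})$. It follows that
\[
\|f*f'\|_*\le C\|f\|_*\|f'\|_*,\qquad
b_{f*f'}=b_f\hat f'(0)+b_{f'}\hat f(0).
\]
By \eqref{e:Piasy}, the series $\Phi=\sum_{n\ge1}(-1)^{n-1}\Pi^{*n}$ therefore
converges, and
\begin{equation}\label{e:Phi}
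(\delta-\Phi)*(\delta+\Pi)=\delta,\qquad\|\Phi\|_*\le C\gamma_L,\qquad
b_\Phi=\frac{b}{(1+\hat\Pi(0))^2}.
\end{equation}

Let $F=\delta-\Phi-U(0)J$. Then \eqref{e:lace} says that $F*G=\delta$ and
$\hat F(0)=0$. Hence $\hat F$ has the form \eqref{e:F}, with
\begin{equation}\label{e:lambda}
\lambda=p_cU(0)=\frac{1}{(1-D(0))(1+\hat\Pi(0))}\in[\tfrac12,2].
\end{equation}
Since $F\in\ell^1$ and $G\in\ell^2$, we have $\hat G=1/\hat F$. Thus $G$ is the
function $\mathcal G$ of Proposition~\ref{p:dec}. Define
$A=\sigma^2/(2d\kappa)$.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Apply Proposition~\ref{p:dec} with $m=2+\epsilon_2$. If $\epsilon\le2$, its
hypothesis holds with constant $b_\Phi$. If $\epsilon>2$, it holds with
constant $0$, because $|\Phi(x)|\le C\gamma_L\jb x^{-d-5}$. Part (iii) gives
\eqref{e:sharp}.

For $\|x\|_\infty>L$, \eqref{e:sharp} implies \eqref{e:Usharp}. For
$0<\|x\|_\infty\le L$, separating the first bond of a path from $0$ to $x$ gives
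$U(x)\le U(0)(J*U)(x)$, which is $O(L^{-d})$ by part (ii). So
Proposition~\ref{p:sign} applies. The weight $\jb{x/L}^2$ is
submultiplicative, so $\sum_x\jb{x/L}^2|\Phi(x)|=O(L^{-d})$ as well. By
\eqref{e:lambda},
\[
A^{-1}=\lambda+\sigma^{-2}\sum_x|x|^2\Phi(x)=1+O(L^{-d}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp} and Corollary~\ref{c:k}]
Proposition~\ref{p:dec}(i), with $m=2+\epsilon$, gives \eqref{e:exp} with
\[
B=\frac{4d^2A^2\,b}
{\sigma^4(1+\hat\Pi(0))^2\,\epsilon(\epsilon+2)(d-2+\epsilon)(d+\epsilon)} .
\]
The sign and size of $B$ follow from Proposition~\ref{p:sign}. Since
$b_\Phi\ne0$, the corollary follows from the last assertion of
Proposition~\ref{p:dec}(iii).
\end{proof}

\section{The lace expansion}\label{s:lace}

This section puts the expansions of \cite{BS,HSa,HSb} and the diagrammatic
bounds of \cite{HHS} into the form we need. A \emph{path} is self-avoiding and
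may have length zero. Paths are \emph{disjoint} if they share no bond.

\subsection{Inclusion-exclusion with an obstacle}

For the combinatorial models, let $\mu_{v,u}$ be the measure that assigns its
weight to each graph $T$ counted by the two-point function from $v$ to $u$. For
percolation, let $\mu_{v,u}$ be the law of the cluster $T$ of $v$, restricted
to $\{u\in T\}$. For a finite set $Z$ of sites, let $U^Z(v,u)$ be the two-point
function of the model with the sites of $Z$ deleted. It vanishes if $v$ or $u$
belongs to $Z$.

A bond of $T$ is \emph{pivotal} if its removal separates $v$ from $u$. Pivotal
bonds are ordered and directed from $v$ to $u$. Removing all of them leaves
components called \emph{beads}. For the combinatorial models, $E(v,u;Z)$ is the
event that the last bead meets $Z$ and no other bead does. For percolation, it
is the event that every path from $v$ to $u$ meets $Z$, while the first
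endpoint of every pivotal bond is joined to $v$ by a path avoiding $Z$.

These events can be expressed by connections alone:
\begin{itemize}
\item[(E1)] For the combinatorial models, $E(v,u;Z)$ holds if and only if $T$
meets $Z$ and, for each $z\in T\cap Z$, there are disjoint paths from $v$ to
$u$ and from $u$ to $z$.
\item[(E2)] For percolation, $E(v,u;Z)$ holds if and only if every path from
$v$ to $u$ meets $Z$, and some $z\in Z$ is joined to $v$ by a path avoiding
$Z\setminus\{z\}$ and to $u$ by two disjoint paths.
\end{itemize}
To see this, let $t$ be the second endpoint of the last pivotal bond, or $t=v$
if there is none. By Menger's theorem there are two disjoint paths from $t$ to
$u$. Any site of the last bead can be joined to $u$ using part of only one of
them, whereas a site in an earlier bead needs a pivotal bond. This gives (E1).
For (E2), take $z$ to be the first site of $Z$ on one of the two paths.
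Conversely, a site $z$ as in (E2) lies beyond every pivotal bond, so the path
from $v$ to $z$ crosses them all.

Given a bond $\{u,v'\}$, let $\tilde T$ be the set of sites of $T$ for the
combinatorial models. For percolation, let it be the set of sites joined to $v$
without using that bond. Then
\begin{equation}\label{e:step}
U^Z(v,x)=U(x-v)-\mu_{v,x}(E(v,x;Z))
-\sum_{u,v'}J(v'-u)\int_{E(v,u;Z)}U^{\tilde T}(v',x)\,\mu_{v,u}(dT).
\end{equation}
For the combinatorial models, this follows by cutting a graph that meets $Z$ at
the pivotal bond, if any, after the first bead that meets $Z$. For percolation
it is the cutting-bond identity of Hara and Slade \cite{HSa}, which is valid
when clusters are finite; see also \cite[Chapter~10]{Slade}.

Iteration of \eqref{e:step} produces, for $N\ge0$, the coefficients
\begin{equation}\label{e:psi}
\psi^{(N)}_{Z,v}(x)=\sum\ \prod_{j=1}^NJ(v_j-u_{j-1})
\int\prod_{j=0}^N\one[T_j\in E(v_j,u_j;\tilde T_{j-1})]\,\mu_{v_j,u_j}(dT_j).
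\end{equation}
The sum is over the \emph{roots} $v_j,u_j$, with $v_0=v$ and $u_N=x$. Also
$\tilde T_{-1}=Z$, and $\tilde T_{j-1}$ refers to the bond $\{u_{j-1},v_j\}$.
We omit the subscripts when $Z=\{0\}$ and $v=0$.

\subsection{Lace expansion diagrams}

Every configuration in \eqref{e:psi} has a \emph{skeleton}. It consists of
sites $z_j\in\tilde T_{j-1}\cap T_j$, auxiliary sites $t_j,w_j$, and the
following disjoint paths in each $T_j$. In the table we drop the index $j$,
write $z'=z_{j+1}$, and denote a path by its endpoints.
\begin{center}
\begin{tabular}{l|l|l}
 & $j<N$ & $j=N$\\ \hline
self-avoiding walk ($z=u$) & $vz',\ z'u$ & $vu$\\ \hline
trees and animals & $vu,\ uw,\ wz,\ wz'$ & $vu,\ uz$\\
 & or $vw,\ wu,\ uz,\ wz'$ & \\ \hline
percolation & $vt,\ tz,\ zu,\ tw,\ wu,\ wz'$ & $vt,\ tz,\ zu,\ tu$\\
 & or $vw,\ wt,\ tz,\ zu,\ tu,\ wz'$ &
\end{tabular}
\end{center}
The paths in the last column come from the event $E$. For $j<N$, follow a path
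from $z'$ until it first meets them, at $w$. For percolation, both paths from
$t$ to $u$ meet $\tilde T_{j-1}$, so if $w$ is on one of them we choose $z$ on
the other.

Merge the bond $\{u_{j-1},v_j\}$ and the path starting at $v_j$ into one line,
called a \emph{$J$-line}. Call the other paths \emph{plain lines}. When
$v_0=z_0=0$, this gives one of at most $2^N$ abstract \emph{diagrams} from $0$
to $x$. A diagram has at most $6(N+1)$ lines, of which $N$ are $J$-lines, and
its plain lines connect all its vertices. We exclude the case $N=0$ for
self-avoiding walk, where simply $\psi^{(0)}_{Z,v}\le\one_Z$.

A plain line with displacement $e$ costs $U(e)\le C\jb e^{2-d}$, and a $J$-line
costs $(J*U)(e)\le C\beta\jb e^{2-d}$. The contribution to \eqref{e:psi} of the
configurations having a skeleton with a given diagram and given vertex
positions is at most the product of these costs. This follows by cutting the
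walks, by \cite[Lemma~2.1]{HSb}, or by the BK inequality \cite{Grim}.

For trees and animals, $z_j$ has two lines when $j\ge1$. Summation over $z_j$
merges them into a \emph{heavy} line of cost $C\jb e^{4-d}$. We also declare the
line at $z_0$ to be heavy, which wastes a factor $\jb e^{-2}$. The diagram is
then a ladder with two rails from $0$ to $x$ and with rungs $u_jw_j$,
$0\le j<N$. At each step along the ladder, exactly one of the two rail lines is
heavy. We call this the \emph{reduced} diagram. For the other models no
reduction is made.

Put $q_e=d-4$ for heavy lines and $q_e=d-2$ otherwise. Every reduced diagram
contains $\ell'$ line-disjoint routes from $0$ to $x$, where $\ell'=3$ for
self-avoiding walk and $\ell'=2$ otherwise.

\begin{lemma}\label{l:diag}
For $\theta\in\{0,\frac14\}$ and each reduced diagram of order $N$,
\[
\sum\prod_e\jb e^{\theta-q_e}\le C^{N+1}\jb x^{\ell'\theta-s},
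\]
where the sum is over the positions of the vertices other than $0$ and $x$.
\end{lemma}

\begin{proof}
We use two inequalities from \cite[Section~4.1 and Lemma~4.1]{HHS}. First, if
$d/2<q<d$ then
\begin{equation}\label{e:D1}
\sum_u\jb u^{-2q}\jb{x-u}^{-q}\jb{y-u}^{-q}\le C\jb x^{-q}\jb y^{-q}.
\end{equation}
Second, let $q_2\le q_1<d$ and $2q_1+q_2>2d$, and put
$W(x,y)=\jb x^{-q_1}\jb y^{-q_2}+\jb x^{-q_2}\jb y^{-q_1}$. Then
\begin{equation}\label{e:D2}
\sum_{u,v}W(u,v)\jb{u-v}^{-q_1}W(x-u,y-v)\le CW(x,y).
\end{equation}
Let $q=d-2-\theta$. The conditions on the exponents hold below because
$d\ge d_c+1$.

For self-avoiding walk, sum over $u_1,u_2,\dots$ in turn. By \eqref{e:D1}, the
factor left on $(u_j,u_{j+1})$ is at most
$C^j\jb{u_j}^{-2q}\jb{u_{j+1}}^{-q}$, where $u_N=u_{N+1}=x$. For trees and
animals, apply \eqref{e:D2} to each rung, with $q_1=q$ and $q_2=q-2$.

For percolation take $q_1=q_2=q$. A block of the first kind consists of the two
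rungs $tz$ and $wu$. In a block of the second kind, first sum over $t,u$, using
\eqref{e:D2} with origin $z$. This leaves a rung $wz$ and an outgoing line from
$z$. So again the diagram becomes a ladder, and \eqref{e:D2} applies to each
rung.
\end{proof}

Write $Q_R(c)=\{y\in\Zd:\|y-c\|_\infty\le R\}$. Suppose that
$Z\cup\{v\}\subset Q_R(0)$ with $R\ge1$. At most three lines meet $v_0$ or
$z_0$, and $\jb{a+b}\le\jb a\jb b$. Moving these two sites to the origin and
summing over $z_0\in Z$ therefore costs at most $CR^{4d}$. Lemma~\ref{l:diag}
gives
\begin{equation}\label{e:psibd}
0\le\psi^{(N)}_{Z,v}(x)\le CR^{4d}(C\beta)^N\jb x^{-s}.
\end{equation}
The remainder after $N+1$ iterations of \eqref{e:step} is at most
$\psi^{(N)}_{Z,v}*J*U$, which tends to zero. With
$\Psi_{Z,v}=\sum_N(-1)^N\psi^{(N)}_{Z,v}$, we obtain
\begin{equation}\label{e:obst}
U^Z(v,x)=U(x-v)-\Psi_{Z,v}(x)-(\Psi_{Z,v}*J*U)(x).
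\end{equation}
All of this remains valid, with the same bounds, in the model with a further
finite set of sites deleted.

For $Z=\{0\}$ and $v=0$ the left side of \eqref{e:obst} vanishes. This proves
the first identity in \eqref{e:lace}, with $\Pi=\Psi/U(0)-\delta$. We have
$\psi^{(0)}(0)=U(0)$. For $x\ne0$, $\psi^{(0)}(x)$ is zero for self-avoiding
walk and at most $U(x)^2$ otherwise. Hence
\begin{equation}\label{e:Pibd}
|\Pi(x)|\le C\beta\jb x^{-s}.
\end{equation}

\section{Factorisation of long connections}\label{s:fact}

All radii in this section are at least $L$, and hence large. We write
\[
r^+=\exp(\log^3r),
\]
and let $[r]$ denote any factor bounded by $\exp(C\log^2r)$. Thus
$[r]/r^+=O(r^{-1})$.

\subsection{Two distant obstacles}

Define $e(Z,v)=1-\hat J(0)\sum_u\Psi_{Z,v}(u)$. This is unchanged when $Z$ and
$v$ are translated together.

\begin{lemma}\label{l:two}
We have $0\le e(Z,v)\le1$ and $e(\{0\},0)=0$. If $|x|\ge R^+$,
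$Z\cup\{v\}\subset Q_R(0)$ and $Z'\cup\{v'\}\subset Q_R(x)$, then
\[
U^{Z\cup Z'}(v,v')=\big[g\,e(Z,v)\,e(Z',v')+O(R^{-1})\big]|x|^{2-d}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:psibd}, both $\Psi_{Z,v}$ and $\Psi_{Z,v}*J$ are
$O(R^C\jb\cdot^{-s})$. In the sum $\sum_w(\Psi_{Z,v}*J)(w)U(y-w)$, the terms
with $|w|>|y|^{1/2}$ contribute $O(R^C|y|^{3/2-d})$. Using \eqref{e:Uasy} in
the other terms, we find from \eqref{e:obst} that
\begin{equation}\label{e:one}
U^Z(v,y)=g\,e(Z,v)|y|^{2-d}+O(R^C|y|^{3/2-d})\qquad(|y|\ge R^2).
\end{equation}
The first two claims follow, since $0\le U^Z(v,y)\le U(y-v)$ and
$U^{\{0\}}(0,y)=0$.

Let $\Psi'$ denote $\Psi_{Z,v}$ for the model with $Z'$ deleted. In that model,
\eqref{e:obst} reads
\[
U^{Z\cup Z'}(v,v')=U^{Z'}(v,v')-\Psi'(v')-\sum_w(\Psi'*J)(w)U^{Z'}(w,v').
\]
Discard $|w|>|x|^{1/2}$ as before, and apply \eqref{e:one} to the obstacle
$Z'$. This gives
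\[
U^{Z\cup Z'}(v,v')=g\,e(Z',v')\Big(1-\hat J(0)\sum_u\Psi'(u)\Big)|x|^{2-d}
+O(R^C|x|^{3/2-d}).
\]
It remains to show that $\sum_u\Psi'(u)-\sum_u\Psi_{Z,v}(u)=O(R^{-1})$.

By \eqref{e:psibd}, the orders $N>5d\log R$ contribute $O(R^{-1})$ to each sum.
If some root has $|u_j|>R^{20d}$, then the connected diagram has
$\prod_e\jb e\ge R^{20d}$. By Lemma~\ref{l:diag} with $\theta=\frac14$, such
terms contribute $O(R^{4d-5d})$. There remain $[R]$ choices of $N$ and the
roots. For each choice, the two integrals in \eqref{e:psi} differ by at most the
measure of the event that some $T_j$ meets $Z'$. (For percolation, couple the
two models by deleting $Z'$ from the same configurations.) This measure is at
most $[R]|x|^{2-d}$, which suffices.
\end{proof}

The equation $e(\{0\},0)=0$ is the second identity in \eqref{e:lace}.

\subsection{Systems and local functions}

We need a class of configurations that is preserved when a long connection is
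removed. For percolation, a \emph{layer} is the graph of all sites and all
occupied bonds, with its usual law. For the combinatorial models, a layer with
a given finite set of roots is a finite graph containing the roots, in which
every component contains a root. Its measure is its weight. For lattice trees
the components must be trees. For self-avoiding walk they must be paths whose
endpoints are roots.

A \emph{system} is a finite list of layers, with the product measure $\mu$. Its
\emph{size} is the number of layers plus the number of roots. Paths in
different layers count as disjoint. For a system of size $O(\log r)$ and a
bounded number of pairs of sites,
\begin{equation}\label{e:BK}
\mu(\text{there are disjoint paths from $a_i$ to $a_i'$ for all $i$})
\le[r]\prod_i\jb{a_i-a_i'}^{2-d}.
\end{equation}
To prove this, first assign the paths to layers. For percolation, use the BK
inequality. For trees and animals, divide the bonds into connected graphs, one
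containing each prescribed path and one containing each root. For self-avoiding
walk, removal of the prescribed paths leaves $O(\log r)$ paths, with endpoints
among the roots and the $a_i,a_i'$. There are $[r]$ ways to choose these
endpoints, and $U\le1$.

Now fix two or three \emph{centres} $c_i$ at mutual distance at least $M$, and
let $\Lambda_r=\bigcup_iQ_r(c_i)$, where $r\le M^{1/2}$. At scale $r$, a bond is
\emph{inner} if both its endpoints lie in $\Lambda_r$, and \emph{outer}
otherwise. A \emph{crossing} is a component of the outer bonds of a layer that
meets at least two of the cubes.

The \emph{$r$-trace} of a layer lists its sites in $\Lambda_r$, its inner
bonds, and all finite families of pairs of sites of $\Lambda_r$ that can be
joined by disjoint paths of outer bonds. We label each site of $\Lambda_r$, and
in particular each root, by its cube and its position relative to the centre.
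Traces for different choices of the centres can then be compared. A function of
the system is \emph{$r$-local} if it is a function of the $r$-traces of the
layers, the same function for all choices of the centres.

A path can be cut at its inner bonds. The trace therefore determines which
families of pairs of sites of $\Lambda_r$ are joined by disjoint paths in the
whole layer. This remains true if given inner bonds are deleted, or if an edge
is added between two sites of $\Lambda_r$. In particular, the $R$-trace
determines the $r$-trace for $R\ge r$.

For $a=1,2$, put $\phi_a(y)=\max_i\jb{y-c_i}^{2a-d}$. If $p,p'$ lie in different
cubes of $\Lambda_\rho$, then
\begin{equation}\label{e:phi}
\jb{y-p}^{2-d}\jb{y-p'}^{2-d}\le[\rho]M^{2-d}\phi_1(y),\qquad
\sum_w\phi_1(w)\jb{y-w}^{2-d}\le C\phi_2(y).
\end{equation}
Let $(a,a')$ be $(1,1)$ for self-avoiding walk, $(1,2)$ for percolation, and
$(2,2)$ for trees and animals. Then $2(a+a')=d_c$, and so
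\begin{equation}\label{e:dc}
\sum_{y\notin\Lambda_{r/2}}\phi_a(y)\phi_{a'}(y)\le Cr^{d_c-d}\le Cr^{-1}.
\end{equation}

\begin{lemma}\label{l:arms}
Consider a system of size $O(\log\rho)$ with roots in $\Lambda_\rho$, and let
$0\le l\le3$. Call a path between two different cubes of $\Lambda_\rho$ an
\emph{arm}. The event that there are $l$ disjoint arms has measure at most
$[\rho]M^{-l(d-2)}$. This bound is multiplied by
\begin{itemize}
\item[(a)] $\phi_2(y)$, or $\phi_1(y)$ for self-avoiding walk, if we also
require that $y$ be connected to $\Lambda_\rho$ in a given layer;
\item[(b)] $\phi_1(y)$, for percolation, if we also require that $y$ lie on a
path of a given layer with both ends in $\Lambda_\rho$;
\item[(c)] $1/\rho^+$, if we also require that there be fewer than $l$ crossings
at scale $\rho^+$.
\end{itemize}
Requirements (a) or (b) in two different layers give the product of the two
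factors.
\end{lemma}

\begin{proof}
The first bound is \eqref{e:BK}. The last assertion follows by assigning the
arms to layers and using the product structure of $\mu$.

(a) Follow a path from $y$ until it meets $\Lambda_\rho$ or an arm, and use
\eqref{e:BK} and \eqref{e:phi}. For self-avoiding walk all degrees are at most
$2$. So either $y$ is on an arm, or the path reaches $\Lambda_\rho$ without
using a bond of an arm.

(b) Follow the path from $y$ in both directions until it meets $\Lambda_\rho$ or
an arm, at $w$ and $w'$. Suppose that both sites are on one arm, from $p$ to
$p'$. By \eqref{e:D2} with origin $y$,
\[
\sum_{w,w'}\big(\jb{p-w}\jb{w-w'}\jb{w'-p'}\jb{y-w}\jb{y-w'}\big)^{2-d}
\le C\jb{y-p}^{2-d}\jb{y-p'}^{2-d},
\]
and \eqref{e:phi} gives the factor $\phi_1(y)$. In the other cases,
\eqref{e:phi} gives $\phi_2(y)^2$, which is at most $\phi_1(y)$ since $d>6$.

(c) Let $r=\rho^+$. Each arm contains a path of outer bonds belonging to a
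crossing, so two arms use the same crossing. All sites of that crossing are
outside $\Lambda_{r/2}$. For self-avoiding walk this is impossible, since an
arm that uses one bond of the crossing must use all of them. Otherwise, take a
shortest path in the crossing whose endpoints $w,w'$ lie on two different arms
of that layer. It is disjoint from all the arms. By \eqref{e:BK} and
\eqref{e:phi}, the extra factor is at most
$\sum_{w\notin\Lambda_{r/2}}\phi_1(w)\phi_2(w)\le Cr^{6-d}$.
\end{proof}

\subsection{The factorisation lemma}

\begin{lemma}\label{l:fact}
Let $0\le l\le3$ and $\log M\ge(\log r)^{3\cdot9^l}$. Consider a system of size
at most $\log r$ with roots in $\Lambda_r$. Let $f$ be $r$-local, with
$|f|\le1$, and suppose that $f=0$ unless there are at least $l$ crossings at
scale $r$. Then there is a homogeneous polynomial $P$ of degree $l$ such that,
for all centres at mutual distance at least $M$,
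\[
\mu(f)=P\big((|c_i-c_j|^{2-d})_{i<j}\big)+O\big(r^{-1}M^{-l(d-2)}\big).
\]
The coefficients of $P$ are bounded by $\exp(C(\log M)^{2/3})$.
\end{lemma}

\begin{proof}
We use induction on $l$.

\smallskip\noindent\emph{The case $l=0$.}
The trace depends only on the components that meet $\Lambda_r$. For the
combinatorial models, let $\mu_i$ be the measure of the system in which only the
roots in $Q_r(c_i)$ are kept. For percolation, let $\mu_i$ be the law of the
clusters that meet $Q_r(c_i)$, in each layer.

Call a configuration of $\mu$ or of $\bigotimes_i\mu_i$ bad if it contains two
disjoint paths that start in different cubes and end within $\ell^\infty$
distance $L$ of each other. This includes the case of a component meeting two
cubes. By \eqref{e:BK}, the bad configurations have measure at most
$[r]M^{4-d}=O(r^{-1})$ under either measure. Any other configuration consists of
one part for each cube, and no bond of $\Zd$ touches two parts. Its measure is
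therefore the same under $\mu$ and $\bigotimes_i\mu_i$. Let $P$ be the
$\bigotimes_i\mu_i$-integral of $f$, evaluated on the union of the traces that
the parts leave on their own cubes. This number does not depend on the centres,
and $|P|\le[r]$.

\smallskip
Now let $l\ge1$, and put $R=r^+$ and $R'=R^+$. Call an error \emph{admissible}
if it is $O(r^{-1}M^{-l(d-2)})$. Order the crossings by their layers and by
their intersections with $\Lambda_r$, using the relative labels. Let $K$ be the
first crossing.

\smallskip\noindent\emph{Step 1: finding two bonds to cut.}
Call a configuration with $f\ne0$ \emph{regular} if it has the following three
properties. First, $K$ meets exactly two cubes, $Q_r(c_i)$ and $Q_r(c_j)$ with
$i<j$. Second, some bond is pivotal for their connection in $K$. Third, if
$(u,v)$ and $(v',u')$ are the first and last such bonds, directed from
$Q_r(c_i)$ to $Q_r(c_j)$, then $u\in Q_R(c_i)$ and $u'\in Q_R(c_j)$.

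Irregular configurations give an admissible error. Indeed, the other crossings
contain $l-1$ arms disjoint from $K$, and we can apply \eqref{e:BK} as follows.
If $K$ meets three cubes, it contains disjoint paths from one site to all
three. If it has no pivotal bond, it contains two disjoint arms. In either case
$K$ costs at most $[r]M^{2-d}M^{4-d}$. If $u\notin Q_R(c_i)$, then by Menger's
theorem $K$ contains two paths from $u$ to $Q_r(c_i)$ and one from $u$ to
$Q_r(c_j)$, all disjoint. This costs at most
\[
[r]\sum_{u\notin Q_R(c_i)}\jb{u-c_i}^{4-2d}\jb{u-c_j}^{2-d}
\le[r]R^{4-d}M^{2-d}.
\]
The case $u'\notin Q_R(c_j)$ is the same.

\smallskip\noindent\emph{Step 2: removing the middle of the crossing.}
Fix the layer of $K$ and the values of $i,j,u,v,u',v'$. There are $[R]$ choices.
Removal of the two bonds splits $K$ into components $K^-\ni u$, $S\ni v,v'$ and
$K^+\ni u'$. The middle component $S$ avoids $\Lambda_r$, and it is attached to
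the rest of the layer only by these two bonds.

For the combinatorial models, let $\Gamma$ be the configuration obtained by
deleting $S$ and the two bonds, and adding $u,u'$ to the roots of the layer. For
percolation, obtain $\Gamma$ by making the two bonds vacant. Let $\mu'$ be the
measure of this new system. Write $\Gamma+uu'$ for $\Gamma$ with an extra outer
edge from $u$ to $u'$. Of any family of disjoint paths with ends in
$\Lambda_r$, at most one can pass through $S$. So the original configuration has
the same $r$-trace as $\Gamma+uu'$.

Set $f_1(\Gamma)=f(\Gamma+uu')$ if the following conditions hold, and
$f_1(\Gamma)=0$ otherwise.
\begin{itemize}
\item The extra edge belongs to the first crossing of $\Gamma+uu'$, and its
removal splits that crossing into $K^-\ni u$ and $K^+\ni u'$.
\item $K^-$ meets $\Lambda_r$ only in $Q_r(c_i)$, and contains two disjoint
paths from $u$ to that cube. The same holds for $K^+$, $u'$ and $Q_r(c_j)$.
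\item For the combinatorial models, $\Gamma+uu'$ obeys the conditions on
components, cycles and degrees that define a system with the original roots. For
percolation, $\{u,v\}$ and $\{u',v'\}$ are vacant.
\end{itemize}
These conditions concern only bonds inside $\Lambda_{R'}$ and disjoint
connections between its sites. Hence $f_1$ is $R'$-local. It vanishes unless
$\Gamma$ has at least $l-1$ crossings at scale $r$, and each of these contains a
crossing at scale $R'$.

Let $Z$ consist of $\Lambda_r$ and all sites connected to it in the chosen layer
of $\Gamma$. The removal above is reversed by inserting an arbitrary connection
from $v$ to $v'$ that avoids $Z$. So the regular configurations with the chosen
data contribute exactly
\begin{equation}\label{e:cut}
\bar J(v-u)\,\bar J(v'-u')\,\mu'\big(f_1\,U^Z(v,v')\big)
\end{equation}
to $\mu(f)$. Here $\bar J=J$ for the combinatorial models. For percolation,
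$\bar J=J/(1-J)$, and we have conditioned on the clusters that meet
$\Lambda_r$, which determine $f_1$. In all cases $\bar J\le1$.

\smallskip\noindent\emph{Step 3: truncating the obstacle.}
Let $Z_i=Z\cap Q_{R'}(c_i)$ and $Z_j=Z\cap Q_{R'}(c_j)$. A connection counted by
$U^{Z_i\cup Z_j}(v,v')$ but not by $U^Z(v,v')$ contains a site
$y\in Z\setminus(Z_i\cup Z_j)$. For self-avoiding walk and percolation, $y$ can
be taken on a path from $v$ to $v'$. For trees and animals, it is joined to such
a path by a further disjoint path. By \eqref{e:phi},
\[
0\le U^{Z_i\cup Z_j}(v,v')-U^Z(v,v')\le[R]M^{2-d}
\sum_{y\in Z\setminus(Z_i\cup Z_j)}
\big(\jb{y-c_i}^{2a-d}+\jb{y-c_j}^{2a-d}\big),
\]
with $a$ as in \eqref{e:dc}. The third cube of $\Lambda_{R'}$, if there is one,
contributes $O((R')^dM^{4-d})$ to this sum. For $y\notin\Lambda_{R'}$,
Lemma~\ref{l:arms}(a) gives
\[
\mu'(f_1\ne0,\ y\in Z)\le[R]M^{-(l-1)(d-2)}\phi_{a'}(y).
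\]
By \eqref{e:dc}, replacing $Z$ by $Z_i\cup Z_j$ in all the terms \eqref{e:cut}
causes a total error of at most $[R](R')^{-1}M^{-l(d-2)}$. This is admissible.

\smallskip\noindent\emph{Step 4: induction.}
Apply Lemma~\ref{l:two} at scale $R'$. Up to another admissible total error,
\eqref{e:cut} becomes
\[
g\,\bar J(v-u)\,\bar J(v'-u')\,|c_i-c_j|^{2-d}\,\mu'(f_2),
\qquad f_2=f_1\,e(Z_i,v)\,e(Z_j,v').
\]
The sets $Z_i,Z_j$ are determined by the $R'$-trace. So $f_2$ is $R'$-local,
with $|f_2|\le1$. Since $\log R'=(\log r)^9$, the induction hypothesis applies
to $f_2$ at scale $R'$, with $l-1$ in place of $l$. Summing over the $[R]$
choices in Step~2 gives the polynomial $P$, the bound on its coefficients, and
an error $[R](R')^{-1}M^{-l(d-2)}$, which is admissible.
\end{proof}

\section{The lace expansion kernel}\label{s:kernel}

\subsection{Proof of Proposition~\ref{p:kernel}}

The identities \eqref{e:lace} have been proved, so only \eqref{e:Piasy} remains.
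Let $\vartheta=10^{-4}$. Take $X$ with $(\log X)^\vartheta\ge2\log L$, and set
\[
\rho=\exp((\log X)^\vartheta),\qquad r=\rho^+,\qquad M=X/\rho .
\]
Then $\rho\ge L^2$ and $\log M\ge(\log r)^{3\cdot9^3}$. Call a quantity
\emph{negligible} if it is $O(\rho^{-1/8}X^{-s})$. In particular,
$[\rho]r^{-1}X^{-s}$ is negligible. We claim that there are numbers $b_N(X)$
such that, uniformly in $N$,
\begin{equation}\label{e:claim}
\psi^{(N)}(x)=b_N(X)|x|^{-s}+O(\rho^{-1/8}X^{-s})\qquad(X\le|x|\le4X).
\end{equation}
For $N>\log\rho$ this holds with $b_N(X)=0$, by \eqref{e:psibd}. So let
$N\le\log\rho$.

\smallskip\noindent\emph{Step 1: localising the skeleton.}
By Lemma~\ref{l:diag} with $\theta=\frac14$, the positions of a reduced diagram
for which $\prod_e\jb e>\rho^{1/2}\jb x^{\ell'}$ make a negligible contribution.
Consider any other position. Each of the $\ell'$ disjoint routes from $0$ to $x$
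has a line of length at least $|x|/(6N+6)$. Choose one on each route and call it
\emph{long}. The product of $\jb e$ over the remaining lines is at most
$C(N+1)^3\rho^{1/2}$, so their total length is at most $\rho^{3/4}$.

Every vertex is joined to $0$ or to $x$ by these remaining lines. Hence all
roots lie in $Q_\rho(0)\cup Q_\rho(x)$, and every long line runs between these
two cubes. For self-avoiding walk and percolation, the configuration thus has
$\ell$ disjoint arms between $Q_\rho(0)$ and $Q_\rho(x)$.

For trees and animals, the two long lines belong to the same step of the ladder.
Otherwise a rung between them would give a short route from $0$ to $x$. So
exactly one of them is heavy. If it is the line at $z_0$, the wasted factor
$\jb e^{-2}$ makes the contribution negligible. If not, it arose from a sum over
some $z_j$ with $j\ge1$. Let
\[
\mathcal Y_x=\{y\in\Rd:\ |x|/\rho\le|y|\le\rho|x|,\ \
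|x|/\rho\le|x-y|\le\rho|x|\}.
\]
The part of that sum with $z_j\notin\mathcal Y_x$ is $O(\rho^{-2}|x|^{4-d})$,
and again the contribution is negligible.

Call $y$ a \emph{junction} if $y\in T_{j-1}\cap T_j$ for some $j\ge1$, and there
are three disjoint paths joining $Q_\rho(0)$ to $Q_\rho(x)$, $Q_\rho(0)$ to $y$,
and $y$ to $Q_\rho(x)$. We have shown that, for trees and animals, we may
restrict to configurations with a junction in $\mathcal Y_x$.

\smallskip\noindent\emph{Step 2: localising the interaction.}
Fix the roots relative to $0$ and $x$. There are $[\rho]$ choices, and the
factors $J$ in \eqref{e:psi} do not depend on $x$. Regard $T_j$ as the component
of $v_j$ in the $j$th layer of a system, with roots $v_j,u_j$. The integral in
\eqref{e:psi} is then $\mu(I)$, where $I$ is the indicator that $u_j\in T_j$
and $T_j\in E(v_j,u_j;\tilde T_{j-1})$ for all $j$.

Take the centres $0,x$ for self-avoiding walk and percolation. For trees and
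animals take $0,x,y$, where $y$ is a site of $\mathcal Y_x$. Define $I'$ as $I$,
but with $\tilde T_{j-1}\cap\Lambda_{r/2}$ in place of $\tilde T_{j-1}$. All
bonds touching $\Lambda_{r/2}$ are inner, so (E1) and (E2) show that $I'$ is
$r$-local.

Let $\mathcal B$ be the event that either there are fewer than $\ell$ crossings
at scale $r$, or some site outside $\Lambda_{r/2}$ belongs to $T_{j-1}\cap T_j$
for some $j\ge1$. For percolation, we require in addition that this site lie on
a path from $v_j$ to $u_j$ in $T_j$. Only such sites affect the event $E$. So
$I=I'$ outside $\mathcal B$. By Lemma~\ref{l:arms} and \eqref{e:dc},
\begin{equation}\label{e:bad}
\mu(\mathcal B\cap\{\text{there are $\ell$ disjoint arms}\})
\le[\rho]\,r^{-1}X^{-\ell(d-2)}.
\end{equation}

\smallskip\noindent\emph{Step 3: self-avoiding walk and percolation.}
Here $s=\ell(d-2)$. Let $f$ be $I'$ times the indicator that there are $\ell$
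disjoint arms and at least $\ell$ crossings at scale $r$. By Step~1 and
\eqref{e:bad}, replacing $I$ by $f$ causes a negligible total error.
Lemma~\ref{l:fact} shows that $\mu(f)$ is a constant multiple of $|x|^{-s}$, up
to $O(r^{-1}M^{-s})$. Summing over the roots proves \eqref{e:claim}.

\smallskip\noindent\emph{Step 4: trees and animals.}
Here $s=3(d-2)-d$. For a site $y\in\mathcal Y_x$, let $f_y$ be $I'$ times the
indicator that there are at least three crossings at scale $r$ and that $y$ is
the lexicographically first junction in $Q_r(y)$. This is a single $r$-local
function, evaluated with centres $0,x,y$.

We discard the configurations with a junction $y\in\mathcal Y_x$ for which
$\mathcal B$ occurs. They are negligible by \eqref{e:bad}, since there are
$O(\rho^dX^d)$ choices of $y$. We also discard those with a junction
$y\in\mathcal Y_x$ such that $Q_r(y)\not\subset\mathcal Y_x$. There are
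$O(r(\rho X)^{d-1})$ such sites, and each is a junction with measure at most
$[\rho]X^{-3(d-2)}$. Both estimates are sums over $y$, so they also bound the
contribution of the discarded configurations to $\sum_y\mu(f_y)$, as the next
paragraph shows.

Suppose that $y\in\mathcal Y_x$ is a junction, that
$Q_r(y)\subset\mathcal Y_x$, and that $\mathcal B$ fails for $y$. Then all
junctions in $\mathcal Y_x$ lie in $Q_{r/2}(y)$. Any two of them are within
$\ell^\infty$ distance $r$, so at most one term of $\sum_{y'}f_{y'}$ is nonzero.
Thus, on a discarded configuration, this sum is at most the number of junctions
that caused it to be discarded. On a retained configuration with a junction in
$\mathcal Y_x$, the first such junction $y$ has $f_y=I$, and the other terms
vanish. If there is no junction in $\mathcal Y_x$, all terms vanish. Together
with Step~1, this allows us to replace $I$ by $\sum_{y\in\mathcal Y_x}f_y$ with
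negligible total error.

By Lemma~\ref{l:fact}, there is a homogeneous cubic $P$ such that, again with
negligible total error, we may replace $\sum_y\mu(f_y)$ by
\[
\sum_{y\in\mathcal Y_x\cap\Zd}P\big(|x|^{2-d},|y|^{2-d},|x-y|^{2-d}\big).
\]
This sum differs from the integral over $\mathcal Y_x$ by at most
$\rho^C\exp(C(\log X)^{2/3})X^{-s-1}$, which is negligible even after
multiplication by $[\rho]$. The region $\mathcal Y_x$ rotates and dilates with
$x$. So the integral is a constant multiple of $|x|^{d-3(d-2)}=|x|^{-s}$, and
\eqref{e:claim} follows.

\smallskip\noindent\emph{Step 5: matching the scales.}
The annuli for $X$ and $2X$ overlap, so
$|b_N(2X)-b_N(X)|\le C\exp(-\frac18(\log X)^\vartheta)$. Summing over dyadic
scales shows that $b_N=\lim_{|x|\to\infty}|x|^s\psi^{(N)}(x)$ exists, and that
\[
\big||x|^s\psi^{(N)}(x)-b_N\big|\le C\exp(-\tfrac1{10}(\log|x|)^\vartheta)
\qquad\text{if }(\log|x|)^\vartheta\ge2\log L.
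\]
The left side is also at most $C(C\beta)^N$. Take the geometric mean of the two
bounds and sum over $N$. With
\begin{equation}\label{e:b}
b=\frac1{U(0)}\sum_{N\ge0}(-1)^Nb_N,
\end{equation}
we obtain $|\jb x^s\Pi(x)-b|\le C\exp(-\frac1{20}(\log|x|)^\vartheta)$ for the
same $x$. For the remaining $x$, \eqref{e:Pibd} bounds both $|b|$ and
$|\jb x^s\Pi(x)-b|$ by $C\beta$, while
$\log^2(2+|x|)\le C(\log L)^{2/\vartheta}$. Together these bounds give
\eqref{e:Piasy} with $\gamma_L\to0$. \qed

\subsection{Proof of Proposition~\ref{p:sign}}

By \eqref{e:Usharp} we may now take $\beta=CL^{-2}$, so that $g\asymp\beta$.

\smallskip\noindent\emph{The second moment.}
Partition $\Zd$ into cubes of side $L$. In an unreduced diagram, fix the cube of
each vertex, including $x$. Let $\bar e\in\Zd$ be the displacement of the line
$e$ measured in cubes. By \eqref{e:Usharp}, a $J$-line costs at most
$CL^{-d}\jb{\bar e}^{2-d}$. A plain line costs at most $C\jb{\bar e}^{2-d}$, even
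after one endpoint is summed over its cube. Sum the vertices within their cubes
along a spanning tree of plain lines. Then sum over the cubes, using
Lemma~\ref{l:diag}. Since $s>d+2$, this gives
\[
\sum_x\jb{x/L}^2\psi^{(N)}(x)\le C(CL^{-d})^N\qquad(N\ge1).
\]
The term $N=0$ contributes to $\Pi$ only in models with $d>6$, and there
$\sum_{x\ne0}\jb{x/L}^2U(x)^2=O(L^{-d})$. This proves the first assertion.

\smallskip\noindent\emph{Upper bounds on $b_N$.}
When $x\ne0$, some plain line has nonzero displacement and supplies an extra
factor $\beta$. Therefore
\begin{equation}\label{e:bN}
0\le b_N\le(C\beta)^{N+1}.
\end{equation}
For trees and animals, suppose that only one plain line of the unreduced diagram
has nonzero displacement. Then every vertex is at $0$ or $x$. For fixed $N$,
these finitely many positions contribute at most a multiple of $|x|^{4-2d}$,
which is $o(|x|^{-s})$. So for these two models,
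\begin{equation}\label{e:bN2}
0\le b_N\le(C\beta)^{N+2}.
\end{equation}
We also note that $U(0)\hat J(0)=1+O(\beta)$, by \eqref{e:lace} and
\eqref{e:Pibd}.

\smallskip\noindent\emph{Self-avoiding walk.}
The coefficients $\psi^{(0)}$ and $\psi^{(1)}$ are supported at the origin. For
large $|x|$, $\psi^{(2)}(x)$ is the weight of the ordered triples of
self-avoiding walks from $0$ to $x$ that meet only at their endpoints. Hence
\[
0\le U(x)^3-\psi^{(2)}(x)\le3U(x)\sum_{y\ne0,x}U(y)^2U(x-y)^2
\le C\beta^5|x|^{-s}.
\]
By \eqref{e:b} and \eqref{e:bN}, $b=g^3+O(\beta^4)$.

\smallskip\noindent\emph{Percolation.}
Here the first two terms of \eqref{e:b} compete. They do so in the same way as
in the computation of $p_c$ by van der Hofstad and Sakai \cite{HSak}. Two
disjoint paths from $0$ to $x$ start with an unordered pair of distinct bonds.
So the BK inequality gives $\psi^{(0)}(x)\le\frac12(J*U)(x)^2$ for $x\ne0$, and
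$b_0\le\frac12g^2+O(\beta^3)$.

In $\psi^{(1)}(x)$, keep only the terms with $u_0=0$ and $x\in\tilde T_0$. If
$v_1=v$, the latter event has probability at least $U(x)-J(v)U(x-v)$. Given that
$v$ is connected to $x$, the event $E(v,x;\tilde T_0)$ then holds unless some
$y\in T_0\setminus\{x\}$ lies on a path from $v$ to $x$ in $T_1$. Thus
\begin{multline*}
\psi^{(1)}(x)\ge\sum_vJ(v)\big[U(x)-J(v)U(x-v)\big]U(x-v)\\
-\sum_{y\ne x}(J*U)(y)U(x-y)\sum_wU(w)U(x-w)U(y-w).
\end{multline*}
Take the centres $0,x$. For $y\neq x$ we have
$(J*U)(y)U(x-y)\le C\beta^2|x|^{2-d}\phi_1(y)$, and the sum over $w$ is at most
$C\beta|x|^{2-d}\phi_2(y)$. Since $\sum_y\phi_1(y)\phi_2(y)\le C$, we find that
$b_1\ge g^2-O(\beta^3)$. With \eqref{e:bN}, this gives
$-C\beta^2\le b\le-\frac12g^2+O(\beta^3)$.

\smallskip\noindent\emph{Trees and animals.}
We have $b_0=0$, since $\psi^{(0)}(x)\le U(x)^2$. By \eqref{e:b} and
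\eqref{e:bN2}, it suffices to prove that $b_1\ge c\beta^3$.

Let $|x|$ be large. Choose a site $y$ with $|y-x/2|\le|x|/4$, and bonds
$\{0,v\}$ and $\{x,x'\}$. Consider three trees, or three animals,
\[
T_0\ni0,y,\qquad S\ni v,x,\qquad S'\ni x',y,
\]
no two of which share a site, except that $T_0\cap S'=\{y\}$. Join $S$ and $S'$
by the bond $\{x,x'\}$ to form $T_1$. Then $(T_0,T_1)$ contributes to
$\psi^{(1)}(x)$, with $u_0=0$ and $v_1=v$. The construction is injective: $y$ is
the only common site of $T_0$ and $T_1$, and $\{x,x'\}$ is the only bond at $x$
whose removal separates $x$ from $y$ in $T_1$.

Without the avoidance constraint, the triples have total weight
$U(y)U(x-v)U(y-x')\ge c\beta^3|x|^{6-3d}$. Let $p,p'$ be the two prescribed
sites of one of the three graphs. Those choices of this graph that also contain
$w$ have weight at most
\[
\sum_tU(t-p)U(p'-t)U(w-t)\le C\beta|x|^{2-d}\big[(U*U)(w-p)+(U*U)(w-p')\big].
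\]
Also $U*U\le C\delta+C\beta\jb\cdot^{4-d}$. Since $d>8$, the sum
$\sum_w(U*U)(w-p)(U*U)(w-\tilde p)$ is $O(\beta)$ if $p\ne\tilde p$. The same is
true if $p=\tilde p$ and the term $w=p$ is omitted. The only prescribed site
common to two of the graphs is $y$, where an intersection is allowed. So the
triples that violate the constraint have weight $O(\beta^4|x|^{6-3d})$. Summing
over $v$, $x'$ and at least $c|x|^d$ sites $y$ gives $b_1\ge c\beta^3$. \qed

\section{The deconvolution estimate}\label{s:dec}

We prove Proposition~\ref{p:dec} by a standard dyadic decomposition of Fourier
space, with a Neumann series in a weighted convolution algebra on each piece.
Here $s=d+m$, and constants may depend on $m$. The inverse Fourier transform on
$\Rd$ is denoted by $u^\vee$.

By symmetry, $|\hat\Phi(0)-\hat\Phi(k)|\le C\gamma(|k|^2\wedge1)$. So
\eqref{e:D} gives $\hat F\ge c(L^2|k|^2\wedge1)$ and $\kappa\asymp L^2$. Fix a
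smooth radial function $\chi$ that equals $1$ for $|k|\le1$ and $0$ for
$|k|\ge2$. Let $n_0=C_0L$, with a large constant $C_0$ chosen in
Section~\ref{s:low}. The number $\gamma\le1$ is chosen after $C_0$. Write
$\mathcal G=\mathcal G^{\rm lo}+\mathcal G^{\rm hi}$, where $\mathcal G^{\rm lo}$
has Fourier transform $\chi(n_0k)/\hat F(k)$.

\subsection{High frequencies}

For functions on $\Zd$, let
\[
\|f\|_L=\sum_x|f(x)|+\sup_x|x|^d\jb{x/L}^m|f(x)|.
\]
One of $|y|$ and $|x-y|$ is at least $|x|/2$, so
$\|f*f'\|_L\le C\|f\|_L\|f'\|_L$. The function $\delta$, and every function that
is $O(L^{-d}\jb{x/L}^{-s})$, has bounded norm. Also $\|\Phi\|_L\le C\gamma$.

For $n\in\{n_0,2n_0\}$, define $S_n$ by
\[
\hat S_n=\frac{1-\chi(nk)}{1-\hat D}
=(1-\chi(nk))\sum_{j=0}^{s+1}\hat D^j
+\frac{(1-\chi(nk))\hat D^{s+2}}{1-\hat D}.
\]
The inverse transform of the first term has bounded norm. By \eqref{e:D}, the
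derivatives of order $j\le s$ of the second term are $O(L^j\hat D^2)$, and
$\int\hat D^2=O(L^{-d})$ by Parseval's identity. So its inverse transform is
$O(L^{-d}\jb{x/L}^{-s})$. Hence $\|S_n\|_L\le C$.

Since $\chi(2n_0k)=0$ on the support of $1-\chi(n_0k)$,
\[
\mathcal G^{\rm hi}=\lambda^{-1}S_{n_0}*\sum_{j\ge0}
\big(\lambda^{-1}S_{2n_0}*(\Phi-\hat\Phi(0)\delta)\big)^{*j}.
\]
For small $\gamma$ the series converges, and
\begin{equation}\label{e:hi}
\sum_x|\mathcal G^{\rm hi}(x)|\le C,\qquad
|\mathcal G^{\rm hi}(x)|\le C|x|^{-d}\jb{x/L}^{-m}\quad(x\neq0).
\end{equation}
The lower bound on $\hat F$ gives $|\mathcal G^{\rm lo}|\le CL^{-d}$. This
proves part (ii).

\subsection{Expansion of $\hat F$ at the origin}

For functions of $k\in\Rd$, let $\|u\|=\sup_\xi\jb\xi^s|u^\vee(\xi)|$. Then
$\|uu'\|\le C\|u\|\|u'\|$, and $\|u\|\le C\|u\|_{C^s}$ if $u$ is supported in a
fixed ball. Put
\[
\zeta(k)=\chi(k)-\chi(2k),\qquad\tilde\zeta(k)=\chi(k/2)-\chi(4k).
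\]
Both are supported in $\frac14\le|k|\le4$, and $\tilde\zeta=1$ on the support of
$\zeta$.

Let $H(k)=c_m|k|^m$ for odd $m$, and $H(k)=c_m|k|^m\log|k|$ for even $m$. Here
$c_m\ne0$ is the constant for which the distribution $H^\vee$ equals
$|\xi|^{-s}$ away from the origin \cite[Chapter~II]{GS}.

\begin{lemma}\label{l:F}
For $|k|\le1$,
\[
\hat F(k)=\kappa|k|^2+P(k)-bH(k)+\mathcal E(k).
\]
Here $P$ is a polynomial containing only terms of even degree $2j\in[4,m]$, with
coefficients $O(L^{2j})$. Also $\mathcal E(k)=o(|k|^m)$, and for $n\ge L$,
\begin{equation}\label{e:E}
\|\tilde\zeta\,\mathcal E(\cdot/n)\|\le C(L/n)^{m+1}+\frac{C}{n^m\log n}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi^\sharp(\xi)=\sum_y\Phi(y)\chi^\vee(\xi-y)$ on $\Rd$ has
Fourier transform $\chi\hat\Phi$. The function $\chi^\vee$ decays rapidly, and
$\sum_y\chi^\vee(\xi-y)=1$ by Poisson summation. Therefore
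\[
\Phi^\sharp(\xi)=b|\xi|^{-s}\one_{|\xi|\ge1}+V(\xi),\qquad
|V(\xi)|\le C\omega_s(\xi).
\]
The difference $|\xi|^{-s}\one_{|\xi|\ge1}-H^\vee$ is a compactly supported
distribution, so its Fourier transform $H_0$ is smooth. For $|k|\le1$,
\[
\hat F+bH=\lambda(1-\hat D)+\hat\Phi(0)-bH_0-\hat V.
\]
The right side is even. It is of class $C^m$, because
$\int|\xi|^m\omega_s(\xi)\,d\xi<\infty$. Let $\kappa|k|^2+P(k)$ be its Taylor
polynomial of degree $m$, and let $\mathcal E$ be the remainder.

The contributions of $\hat D$ and $H_0$ to \eqref{e:E} are $O((L/n)^{m+1})$. The
contribution of $\hat V$ is the norm of
\[
\int V(y)\,\tilde\zeta(k)\Big[e^{ik\cdot y/n}
-\sum_{j\le m}\frac{(ik\cdot y/n)^j}{j!}\Big]dy .
\]
The range $|y|\le n$ contributes at most
$C\int_{|y|\le n}\omega_s(y)|y/n|^{m+1}dy\le Cn^{-m}/\log^2n$. For $|y|>n$, the
polynomial contributes at most
$C\int_{|y|>n}\omega_s(y)|y/n|^mdy\le Cn^{-m}/\log n$. Finally, the inverse
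transform of the exponential term obeys
\[
\Big|\int_{|y|>n}V(y)\tilde\zeta^\vee(\xi-y/n)\,dy\Big|
\le\frac{C}{n^m\log^2n}\int_{|t|>1}\frac{|\tilde\zeta^\vee(\xi-t)|}{|t|^s}\,dt
\le\frac{C\jb\xi^{-s}}{n^m\log^2n}.\qedhere
\]
\end{proof}

The assertion about $\hat F$ in part (iii) is immediate from Lemma~\ref{l:F}.

\subsection{Low frequencies}\label{s:low}

Let $\Theta=(P-bH+\mathcal E)/(\kappa|k|^2)$ and
$\Theta_n=\tilde\zeta\,\Theta(\cdot/n)$. By Lemma~\ref{l:F},
\begin{equation}\label{e:Theta}
\|\Theta_n\|\le C(L/n)^2+CL^{-2}n^{2-m}\log n.
\end{equation}
If $C_0$ and $L$ are large, this is small enough for all $n\ge n_0$ that the
series
\begin{equation}\label{e:neu}
\frac{\zeta(k)}{\hat F(k/n)}=\frac{n^2\zeta(k)}{\kappa|k|^2}
\sum_{i\ge0}(-\Theta_n(k))^i
\end{equation}
converges geometrically in norm.

Let $R_j$ be the part of the formal series
$(\kappa|k|^2)^{-1}\sum_i(-P/(\kappa|k|^2))^i$ that is homogeneous of degree
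$2j-2$. Define
\[
R(k)=\frac1{\kappa|k|^2}+\sum_{1\le j\le(m-2)/2}R_j(k)
+\frac{bH(k)}{\kappa^2|k|^4},\qquad
\Delta_n=\big\|\zeta\cdot(1/\hat F-R)(\cdot/n)\big\|.
\]
The terms of the sum in \eqref{e:neu} that are omitted from $R$ are of three
kinds. For fixed $L$, the term linear in $\mathcal E$ has norm $o(n^{2-m})$. The
omitted terms containing only $P$ have total norm of order at most $n^{1-m}$.
The nonlinear terms containing $H$ or $\mathcal E$ have total norm of order at
most $n^{1-m}\log^2n$. Hence
\begin{equation}\label{e:Delta1}
\Delta_n=o(n^{4-m}).
\end{equation}
If $m\in\{3,4\}$, then $R$ consists of exactly the constant term and the terms
linear in $P$ and $H$. So \eqref{e:E} and \eqref{e:Theta} give, uniformly in
$L$,
\begin{equation}\label{e:Delta2}
\Delta_n\le C\frac{n^4}{L^4}\|\tilde\zeta\,\mathcal E(\cdot/n)\|
+C\frac{n^2}{L^2}\|\Theta_n\|^2\le C+CL^{-4}n^{4-m}.
\end{equation}

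For $k\ne0$ we have $\chi(n_0k)=\sum_n\zeta(nk)$, where $n$ runs over
$n_0,2n_0,4n_0,\dots$. By scaling,
\[
\big|\mathcal G^{\rm lo}(x)-(\chi(n_0\cdot)R)^\vee(x)\big|
\le\sum_nn^{-d}\Delta_n\jb{x/n}^{-s}.
\]
For $0<q<s$, the dyadic sum $\sum_nn^{-q}\jb{x/n}^{-s}$ is $O(|x|^{-q})$. It
becomes $o(|x|^{-q})$ if its terms are multiplied by a sequence tending to zero.
Thus \eqref{e:hi}, \eqref{e:Delta1} and \eqref{e:Delta2} give
\begin{equation}\label{e:lo}
\mathcal G(x)-(\chi(n_0\cdot)R)^\vee(x)=
\begin{cases}
o(|x|^{4-s}) & \text{for fixed $L$,}\\
O(|x|^{-d})+O(L^{-4}|x|^{4-s}) & \text{if }m\in\{3,4\}.
\end{cases}
\end{equation}

\subsection{Proof of Proposition~\ref{p:dec}}

\emph{Part (i).}
All derivatives of $(1-\chi(n_0\cdot))R$ of sufficiently high order are
integrable, so its inverse transform decays faster than any power. By
\eqref{e:lo}, it suffices to compute $R^\vee$ away from the origin. The first
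term gives $a_d(2d\kappa)^{-1}|x|^{2-d}$.

Each $R_j$ is $|k|^{2j-2}$ times a finite sum of spherical harmonics. Away from
the origin, the inverse transform of each summand is a multiple of
$|x|^{2-d-2j}$ times the same harmonic. The constant harmonic gives a multiple
of the polynomial $|k|^{2j-2}$, whose inverse transform is supported at the
origin. Hence $R_j^\vee(x)=Y_j(x/|x|)|x|^{2-d-2j}$, where $Y_j$ is a polynomial
with mean zero on the sphere.

Away from the origin, $(H/|k|^4)^\vee$ is a multiple of $|x|^{4-s}$, and its
bi-Laplacian is $H^\vee=|x|^{-s}$. The bi-Laplacian of $|x|^{4-s}$ is
$m(m-2)(s-2)(s-4)|x|^{-s}$. This identifies the last term in (i).

\smallskip\noindent\emph{Part (iii).}
Let $u$ be smooth away from $0$ and homogeneous of degree $q\in\{-2,-1,0\}$. Then
$(\chi u)^\vee$ is bounded, and $(\chi u)^\vee-u^\vee$ decays rapidly at
infinity. So for all $\xi\neq0$,
\[
(\chi u)^\vee(\xi)=O(|\xi|^{-d-q}),\qquad
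(\chi u)^\vee(\xi)-u^\vee(\xi)=O(|\xi|^{-d}).
\]
In the same way, $(\chi\log|k|)^\vee(\xi)=O(|\xi|^{-d})$. We rescale these
bounds by $n_0$ and apply them to the terms of $\chi(n_0\cdot)R$.

The first term gives $a_d(2d\kappa)^{-1}|x|^{2-d}$, with error
$O(\kappa^{-1}n_0^2|x|^{-d})=O(|x|^{-d})$. If $m=3$, the only other term is the
one containing $H$, and it gives $O(L^{-4}|x|^{1-d})$. If $m=4$, then
$R_1=-P/(\kappa^2|k|^4)$ has degree zero and bounded coefficients, and it gives
$O(|x|^{-d})$. The term containing $H$ is then
$bc_4\kappa^{-2}(\log|n_0k|-\log n_0)$, and it gives
$O(L^{-4}|x|^{-d}\log L)=O(|x|^{-d})$. With \eqref{e:lo}, this completes the
proof. \qed

\begin{rk}\label{r:opt}
Let $\epsilon>2$, and let $h$ be constant on $[-1,1]^d$. The quartic part of $P$
is $-\frac1{24}\sum_x(\lambda D+\Phi)(x)(k\cdot x)^4$. As $L\to\infty$,
\[
\sum_x(\lambda D+\Phi)(x)(x_1^4-3x_1^2x_2^2)\sim(\tfrac15-\tfrac13)L^4,
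\]
so this quartic is not a multiple of $|k|^4$. Then $R_1$ is not a polynomial,
and $Y_1\not\equiv0$ in Theorem~\ref{t:exp}.
\end{rk}

\end{document}
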